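\documentclass[aps,pre,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\fp}{\mathrm{f.p.}\!\int}

\begin{document}

\title{Concavity of non-intersecting Brownian bridges beyond the flat-to-flat geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $N$ vicious Brownian bridges on a time interval $[0,t_f]$, in the limit of large $N$. Their density $\rho$ is known in closed form only for special endpoints, such as the flat-to-flat geometry. We determine exactly which concavity properties of the form ``$\rho^p$ is concave'', $p\ge0$, pass from the endpoints to all intermediate times. For arbitrary initial and final densities, this happens if and only if $1\le p\le2$. In particular, concave endpoints give a strictly concave density at all times, whereas log-concavity is not preserved. For a flat final density we use the Burgers' equation to show that the range is exactly $p_*\le p\le2$, where $p_*$ solves an explicit transcendental equation and $2/3<p_*<0.667$. The same range holds for free convolution with the semicircle law. For the flat-to-flat bridge, $\rho^2$ is strictly concave at every intermediate time, and the exponent $2$ cannot be increased.
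\end{abstract}

\maketitle

\section{Introduction}

Take a single Brownian bridge whose two endpoints are drawn independently from log-concave densities. Its position at an intermediate time is a sum of independent log-concave variables, so its density is again log-concave by Pr\'ekopa's theorem \cite{Prekopa,BL}. One thus learns the shape of the density without computing it. Log-concavity belongs to a family of properties. For $p>0$, a density $\rho$ is called \emph{$p$-concave} if it is positive on an interval, vanishes outside, and $\rho^p$ is concave on that interval. The case $p=0$ stands for log-concavity. The property becomes stronger as $p$ grows: the semicircle is $2$-concave, and a flat density is $p$-concave for every $p$. For one particle only $p=0$ survives among these, since the noise destroys compact support. The concavities preserved by the heat flow are classified in Ref.~\cite{IST}.

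The simplest many-body version of this problem concerns vicious walkers \cite{deGennes,Fisher}. Here $N$ Brownian bridges with diffusion constant $1/(2N)$ run from $a_1<\dots<a_N$ at $t=0$ to $b_1<\dots<b_N$ at $t=t_f$, conditioned not to intersect. Suppose that the endpoints stay bounded and that their empirical measures converge to $\mu_0$ and $\mu_f$. The density at time $t$ then converges to a limit $\rho(\lambda;t)$, which solves Matytsin's variational problem for the Harish-Chandra--Itzykson--Zuber integral \cite{Matytsin,GZ,Guionnet}.

Few cases of this problem have been solved explicitly; a recent list, with a numerical method for the general case, is given in Ref.~\cite{MM}. One of them is the Wigner-to-Wigner bridge \cite{BBMP}. Another was treated by Grela, Majumdar and Schehr \cite{GMS}, who found an effective Langevin equation and a Burgers' equation for flat $\mu_f$ (see Ref.~\cite{CW} for the related matrix model with an equispaced source). For the flat-to-flat bridge they obtained the edges at all times, and the density at $t/t_f=1/4,\,1/3,\,1/2$ and the mirror times. They asked what can be done for other endpoints.

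For general endpoints, earlier work has concentrated on regularity, local statistics and comparison principles \cite{BGH,Huang,AH1,AH2}. The closest results on the shape of the density concern unimodality. Hasebe and Ueda showed that free convolution with the semicircle, which corresponds to a point mass $\mu_f$, preserves symmetric unimodality but not unimodality in general \cite{HU}. A multiplicative version appears in Ref.~\cite{HUW}. Cardaliaguet, Munoz and Porretta showed that even, decreasing profiles are preserved in one-dimensional mean field games and planning problems, of which Matytsin's problem is an instance \cite{CMP}.

In this paper we find all the $p$-concavities, $p\ge0$, that vicious bridges preserve. No symmetry is assumed, and no regularity beyond $p$-concavity. Throughout, measures have compact support and a point mass counts as $p$-concave for every $p$. We prove the following two statements.

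\medskip
\noindent{\bf (A) Arbitrary endpoints.} {\it Let $1\le p\le2$. If $\mu_0$ and $\mu_f$ are $p$-concave, then $\rho(\cdot\,;t)$ is $p$-concave for every $0<t<t_f$. If neither is a point mass, then $\partial_\lambda^2\rho^p<0$ throughout the interior of the support. For every other $p\ge0$ and every $t_f$, there are $p$-concave $\mu_0,\mu_f$ for which $\rho(\cdot\,;t)$ fails to be $p$-concave at some time.}

\medskip
\noindent{\bf (B) Flat final density.} {\it Fix $t_f$ and let $\mu_f$ be uniform on an interval of length $\ell\ge0$. Then $\rho(\cdot\,;t)$ is $p$-concave for all $0<t<t_f$ and all $p$-concave $\mu_0$ if and only if $p_*\le p\le2$. Here $\alpha_*=1/p_*$ is the unique root in $(1,2)$ of}
\begin{equation}\label{pstar}
\pi\cot(\pi\alpha)=K(\alpha),\qquad
K(\alpha)=\frac{\eta^{\alpha+1}}{\alpha^2}\int_0^1\frac{u^\alpha(1-u)}{(1-\eta u)^4}\,du,\qquad
\eta=\frac{\alpha-1}{\alpha+2},
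\end{equation}
{\it and $2/3<p_*<0.667$.}

\medskip
Statement (B) applies to every geometry covered by the Burgers' equation of Ref.~\cite{GMS}. Statement (A) applies where no closed equation of that kind is available. Neither gives a formula for $\rho$. The proof of (A) belongs to the family of concavity maximum principles \cite{Korevaar,Kennington,ALL}. The equation is not monotone in its unknown, and we overcome this with barriers built from two of its exact symmetries.

Section~\ref{sec:lag} collects the known results that we use and introduces Lagrangian coordinates. Section~\ref{sec:gen} treats arbitrary endpoints, and Section~\ref{sec:flat} a flat final density. Consequences for related models are given in Section~\ref{sec:rel}, and we conclude in Section~\ref{sec:sum}. Three appendices contain the more technical derivations.

\section{The large $N$ density in Lagrangian coordinates}\label{sec:lag}

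\subsection{The variational problem}

Let $\mu(t)$ be the limiting measure at time $t$ and $X(t,m)$, $0<m<1$, its quantile function. Thus $X(\cdot\,,m)$ is the trajectory of the walker with label $mN$. We write $X_0,X_f$ for the quantile functions of $\mu_0,\mu_f$. Subscripts $t,m,y,\tau$ denote partial derivatives. We use three known facts.

(K1) The empirical measure at time $t$ converges in probability to a deterministic $\mu(t)$, which depends only on $\mu_0$, $\mu_f$ and $t_f$. It is the law of $(1-t/t_f)\mathsf a+(t/t_f)\mathsf b+\sqrt{t(1-t/t_f)}\,\mathsf s$. Here $\mathsf a,\mathsf b$ have laws $\mu_0,\mu_f$, and $\mathsf s$ is a standard semicircular element free from $(\mathsf a,\mathsf b)$ \cite{GZ,Guionnet,BGH}; see also Ref.~\cite{Huang}, Sec.~2. Hence the supports are bounded uniformly in $t$, and for $0<t<t_f$ the density $\rho(\cdot\,;t)$ is continuous on $\mathbb R$ \cite{Biane}.

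(K2) If $\mu_0,\mu_f$ have bounded densities, the path $\mu(t)$ minimises $\iint\rho\,(u^2+\pi^2\rho^2/3)\,d\lambda\,dt$ among solutions of $\partial_t\rho+\partial_\lambda(\rho u)=0$ with these endpoints (Ref.~\cite{Guionnet}, Theorem 2.1). For a given path, the least kinetic energy is $\iint X_t^2\,dm\,dt$ (Ref.~\cite{AGS}, Theorem 8.3.1). Also $X_m=1/\rho$ almost everywhere. So $X$ minimises
\begin{equation}\label{action}
S[X]=\int_0^{t_f}\!dt\int_0^1\!dm\,\Big(X_t^2+\frac{\pi^2}{3X_m^2}\Big)
\end{equation}
among paths of quantile functions of absolutely continuous laws joining $X_0$ to $X_f$.

(K3) Vicious bridges with ordered endpoint data can be coupled so that their paths are ordered \cite{CH}. Consequently, if $X_0$ and $X_f$ are changed by at most $\delta$ in the supremum norm, then so is $X(t,\cdot)$.

\subsection{Concavity as a function of the label}

For $p>0$ define
\begin{equation}\label{defpsi}
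s=\frac1{p+1},\qquad g=X_m=\frac1\rho,\qquad \psi=\rho^{\,p+1}=g^{-1/s}.
\end{equation}
Since $\partial_\lambda=\rho\,\partial_m$, we have
\begin{equation}\label{dict}
\partial_\lambda\rho^p=\frac{p}{p+1}\,\psi_m .
\end{equation}
A density is therefore $p$-concave if and only if $X(t,\cdot)$ is locally absolutely continuous with $X_m=\psi^{-s}$, where $\psi$ is positive and concave in $m$. Such a $\psi$ is bounded and satisfies
\begin{equation}\label{harnack}
\min(m,1-m)\,\sup\psi\le\psi(m)\le\sup\psi .
\end{equation}

This gives a \emph{closure property}. If $p$-concave measures converge weakly, the limit is $p$-concave. If the limit is not a point mass, the functions $\psi$ converge locally uniformly. Indeed, by Eq.~\eqref{harnack}, a subsequence with $\sup\psi\to\infty$ forces the limit to be a point mass, and one with $\sup\psi\to0$ would make the increments of $X$ diverge. Otherwise every subsequence has a further subsequence along which $\psi$ converges locally uniformly to a positive concave function. This function is determined by the limiting measure through $X_m=\psi^{-s}$.

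The Euler--Lagrange equation of \eqref{action} is $X_{tt}=\frac{\pi^2}{3}(g^{-3})_m$, as in Ref.~\cite{AH1}. Differentiating it in $m$ gives
\begin{equation}\label{geq}
g_{tt}-\frac{\pi^2}{3}\,(g^{-3})_{mm}=0 .
\end{equation}
For any smooth $g=\psi^{-s}>0$, the left hand side equals $-s\psi^{-s-1}\mathcal E[\psi]$, where
\begin{equation}\label{psieq}
\mathcal E[\psi]=\psi_{tt}+\pi^2\psi^{4s}\psi_{mm}-B(\psi,\psi_t,\psi_m),\qquad
B(u,v,q)=(s+1)\frac{v^2}{u}-\pi^2(3s-1)\,u^{4s-1}q^2 .
\end{equation}
The range $1\le p\le2$ corresponds to $1/3\le s\le1/2$. In this range,
\begin{equation}\label{Bconvex}
B(u,v,q)\ \text{is convex in }(u,v)\in(0,\infty)\times\mathbb R,\qquad B(u,0,q)\le0 .
\end{equation}

\section{Particle density for arbitrary endpoints}\label{sec:gen}

In Subsections A to D we take $1\le p\le2$ and assume that $\mu_0,\mu_f$ have $p$-concave densities, described by concave functions $\psi_0,\psi_f$. Point masses are added at the end of Subsection C.

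\subsection{A regularised problem}

Equation \eqref{geq} degenerates at the edges of the support, where $\rho=0$. We therefore first keep the density positive there. For $0<\epsilon<1$, consider Eq.~\eqref{geq} in the rectangle $\mathcal R=(0,t_f)\times(0,1)$, with boundary values given by
\begin{equation}\label{bc}
\psi=\epsilon\quad\text{for }m=0,1,\qquad
\psi=\epsilon+\min\Big(\psi_j(m),\frac m\epsilon,\frac{1-m}\epsilon\Big)\quad\text{for }t=0\ (j=0),\ \ t=t_f\ (j=f).
\end{equation}
These data are Lipschitz, and they are concave in $m$ at both ends of the time interval. They lie in $[\epsilon,M]$, where $M=1+\max_j\sup\psi_j$.

The problem has a solution $g\in H^1(\mathcal R)\cap C(\overline{\mathcal R})\cap C^\infty(\mathcal R)$ with $\epsilon\le\psi\le M$. To see this, take a measurable $\bar g$ with $M^{-s}\le\bar g\le\epsilon^{-s}$, and solve the uniformly elliptic linear equation $g_{tt}+\pi^2(\bar g^{-4}g_m)_m=0$ with the data \eqref{bc}. By the weak maximum principle $g$ obeys the same bounds as $\bar g$. By the energy estimate, $\bar g\mapsto g$ is continuous and compact in $L^2(\mathcal R)$. Schauder's theorem gives a fixed point. The De Giorgi--Nash estimates make it continuous up to the boundary, and the Schauder estimates make it smooth inside (Ref.~\cite{GT}, Chapters 6 and 8).

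\subsection{Concavity of the regularised solution}

We now show that this solution $\psi$ is concave in $m$ at every time.

\paragraph{Barriers.} For $L>1$ and $\delta>0$ put $h(t)=c\,e^{\delta t}$ and $\sigma(t)=\int_0^th^{-2}$, with $c>0$ fixed by $\sigma(t_f)=t_f$. As $\delta\to0$, $h\to1$ and $\sigma(t)\to t$ uniformly. Define
\begin{equation}\label{barrier}
\tilde g(t,m)=\frac{h(t)}{\sqrt L}\;g\Big(\sigma(t),\,\frac12+\frac{m-1/2}{L}\Big),\qquad \Psi=\tilde g^{-1/s}.
\end{equation}
This combines a dilation of the label with the change of time that adds a harmonic potential. Since $2h'\sigma'+h\sigma''=0$, Eq.~\eqref{geq} gives $\tilde g_{tt}-\frac{\pi^2}{3}(\tilde g^{-3})_{mm}=\delta^2\tilde g>0$. Hence
\begin{equation}\label{strict}
\mathcal E[\Psi]<0\quad\text{in }\mathcal R .
\end{equation}

Fix $L_1>1$, and take $\delta$ so small that $h^{-1/s}\,[1+(L_1-1)\epsilon/M]>1$ on $[0,t_f]$. Let $L\ge L_1$. Because $L^{1/(2s)}\ge L$, we have
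\begin{equation}\label{bd1}
\Psi\ge h^{-1/s}L\epsilon>\epsilon\quad\text{on }\overline{\mathcal R}.
\end{equation}
At $t=0$ and $t=t_f$, concavity of the data gives $L\,\psi\big(t,\frac12+\frac{m-1/2}L\big)\ge\psi(t,m)+(L-1)\psi(t,\frac12)$. Therefore
\begin{equation}\label{bd2}
\Psi>\psi\quad\text{for }t=0,\,t_f .
\end{equation}

\paragraph{Sliding.} For $m_1,m_2\in[0,1]$ and weights $w_1,w_2\ge0$ with sum one, set $\bar m=w_1m_1+w_2m_2$ and
\begin{equation}\label{Z}
Z=\Psi(t,\bar m)-w_1\psi(t,m_1)-w_2\psi(t,m_2).
\end{equation}
We claim that $Z>0$ for all values of these variables and all $L\ge L_1$. This holds for large $L$ by Eq.~\eqref{bd1}. If the claim fails, then by compactness there is an $L\ge L_1$ for which $Z\ge0$ everywhere and $Z=0$ at some point. At this point $0<t<t_f$, by Eq.~\eqref{bd2} and the concavity of the data. There are two cases.

\begin{itemize}
\item Suppose that $m_1=m_2$ or $w_1w_2=0$. Then $\Psi\ge\psi$ everywhere, with equality at $(t,\bar m)$. By Eq.~\eqref{bd1}, $0<\bar m<1$. At this point the first derivatives of $\Psi$ and $\psi$ agree, while $\Psi_{tt}\ge\psi_{tt}$ and $\Psi_{mm}\ge\psi_{mm}$. Hence $\mathcal E[\Psi]\ge\mathcal E[\psi]=0$, contradicting Eq.~\eqref{strict}.

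\item Suppose that $m_1<\bar m<m_2$. Let $q$ be the slope of the chord of $\psi(t,\cdot)$ between $m_1$ and $m_2$. Since $Z\ge0$, the concave envelope of $\psi(t,\cdot)$ lies below $\Psi(t,\cdot)$, so it meets the chord at $\bar m$. It therefore coincides with the chord on $[m_1,m_2]$ and lies below the line that extends it. It follows that
\begin{equation}\label{atbar}
\Psi_m=q,\qquad\Psi_{mm}\ge0\qquad\text{at }(t,\bar m),
\end{equation}
and that $\psi_m=q$ and $\psi_{mm}\le0$ at $(t,m_i)$ whenever $0<m_i<1$. Write $\psi^i=\psi(\cdot\,,m_i)$. For such $m_i$, the equation $\mathcal E[\psi]=0$ gives
\begin{equation}\label{ati}
\psi^i_{tt}\ge B(\psi^i,\psi^i_t,q).
\end{equation}
If $m_i$ is $0$ or $1$, then $\psi^i\equiv\epsilon$, and Eq.~\eqref{ati} still holds by the second part of Eq.~\eqref{Bconvex}. As a function of time, $Z$ has an interior minimum equal to zero. Thus $\Psi=\sum_iw_i\psi^i$, $\Psi_t=\sum_iw_i\psi^i_t$ and $\Psi_{tt}\ge\sum_iw_i\psi^i_{tt}$. The convexity of $B$ now gives
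\[
\Psi_{tt}\ge\sum_iw_i\,B(\psi^i,\psi^i_t,q)\ge B(\Psi,\Psi_t,q).
\]
Together with Eq.~\eqref{atbar} this yields $\mathcal E[\Psi]\ge0$, again a contradiction.
\end{itemize}

This proves the claim. We take $L=L_1$, let $\delta\to0$, and then let $L_1\to1$. Then $\Psi\to\psi$, and $Z\ge0$ becomes the concavity of $\psi(t,\cdot)$.

\subsection{Removing the regularisation}

Let $X^\epsilon(t,\cdot)$ be the primitive in $m$ of the regularised solution $g$, normalised so that its mean interpolates linearly in time between the means of $\mu_0$ and $\mu_f$. We show in Appendix~\ref{app:conv} that
\begin{equation}\label{conv}
\lim_{\epsilon\to0}\ \sup_{0\le t\le t_f}\ \|X^\epsilon(t,\cdot)-X(t,\cdot)\|_{L^2(0,1)}=0 .
\end{equation}
Each $X^\epsilon(t,\cdot)$ is the quantile function of a $p$-concave density. By the closure property, $\mu(t)$ is $p$-concave.

If an endpoint is a point mass, we replace it by a flat density of width $\delta$ and let $\delta\to0$, using (K3) and the closure property. This proves the first sentence of (A).

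\subsection{Strict concavity}

By Eq.~\eqref{conv} and the closure property, the regularised solutions are bounded away from $0$ and $\infty$ on compact subsets of $\mathcal R$, uniformly for small $\epsilon$. The interior estimates used in Subsection A then show that their limit $\psi$ is smooth and solves $\mathcal E[\psi]=0$.

We apply the strong maximum principle to the second derivative, as in constant rank arguments \cite{CF}. Put $\kappa=\psi_{mm}\le0$. Differentiating $\mathcal E[\psi]=0$ twice in $m$ gives
\begin{equation}\label{kappa}
\kappa_{tt}+\pi^2\psi^{4s}\kappa_{mm}+c_1\kappa_t+c_2\kappa_m+c_3\kappa
=\frac{2(s+1)}{\psi}\Big(\psi_{tm}-\frac{\psi_t\psi_m}{\psi}\Big)^2
+\pi^2(3s-1)(4s-1)(2-4s)\,\psi^{4s-3}\psi_m^4 ,
\end{equation}
with smooth coefficients $c_1,c_2,c_3$. The right hand side is non-negative. Hence either $\kappa<0$ in $\mathcal R$ or $\kappa\equiv0$; no sign condition on $c_3$ is needed when the maximum is zero.

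By (K1) the density is continuous on $\mathbb R$, so $\psi\to0$ as $m\to0$ and as $m\to1$. Thus $\psi$ cannot be affine in $m$, and $\kappa<0$. By Eq.~\eqref{dict}, $\partial_\lambda^2\rho^p=\frac{p}{p+1}\rho\,\kappa<0$.

\subsection{Loss of concavity for $0<p<1$}\label{sec:loss}

For $0<p<1$ we have $1/2<s<1$, and the last term of Eq.~\eqref{kappa} has the wrong sign. We now show that concavity is actually lost. Take $\mu_0=\mu_f$ with $\psi_0(m)=1+m$, which is a $p$-concave density. Suppose that, along a sequence $t_f\to0$, the measure $\mu(t)$ is $p$-concave at all times.

Comparison with the constant path gives $S[X]\le Ct_f$, and hence $\|X(t,\cdot)-X_0\|_{L^2}^2\le Ct_f^2$. By the closure property, $\psi(t,\cdot)\to\psi_0$ locally uniformly in $m$ and uniformly in $t$. In particular, small smooth variations of $X$ supported in $1/8\le m\le7/8$ are admissible. The Euler--Lagrange equation therefore holds there in the sense of distributions.

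Let $\chi\ge0$ be a smooth bump supported in $(1/8,7/8)$, and put $U(t)=\int\chi\,\psi^{-s}dm=-\int\chi'X\,dm$. Then $U$ is continuous, $U(0)=U(t_f)$, and
\[
U''(t)=\frac{\pi^2}{3}\int\chi''\psi^{3s}dm=\pi^2s(3s-1)\int\chi\,\psi_0^{3s-2}dm+o(1)
\]
uniformly in $t$. Consequently
\begin{equation}\label{Umid}
U(t_f/2)-U(0)=-\frac{\pi^2t_f^2}{8}\,s(3s-1)\int\chi\,\psi_0^{3s-2}dm+o(t_f^2).
\end{equation}

The function $\zeta=[\psi(t_f/2,\cdot)-\psi_0]/t_f^2$ is concave, because $\psi_0$ is affine. By the mean value theorem, $\psi(t_f/2,\cdot)^{-s}-\psi_0^{-s}=-t_f^2\,\nu\,\zeta$, where $\nu>0$ tends to $\nu_0=s\psi_0^{-s-1}$ locally uniformly. Equation \eqref{Umid} thus becomes
\begin{equation}\label{zeta}
\frac{\int\chi\nu\zeta\,dm}{\int\chi\nu\,dm}\longrightarrow\frac{\int\chi\nu_0\zeta_0\,dm}{\int\chi\nu_0\,dm},\qquad
\zeta_0=\frac{\pi^2}{8}(3s-1)(1+m)^{4s-1}.
\end{equation}
The left hand side is a value taken by $\zeta$ on the support of $\chi$. Since $4s-1>1$, the function $\zeta_0$ is strictly convex. Applying Eq.~\eqref{zeta} to three sufficiently narrow bumps at $m=1/4,\,1/2,\,3/4$ contradicts the concavity of $\zeta$.

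Hence $p$-concavity fails at some time whenever $t_f$ is small enough. The rescaling $\lambda\to c\lambda$, $t\to c^2t$ gives an example for every $t_f$. The remaining cases of (A), namely $p=0$ and $p>2$, are covered by Section~\ref{sec:lossflat}.

\section{Flat final density via the Burgers' equation}\label{sec:flat}

The counterexample just given has both endpoints non-flat. When $\mu_f$ is flat, $p$-concavity survives for some $p<1$. The reason is nonlocal and is seen most easily in the Burgers' equation.

\subsection{The Burgers' equation}

Let $\ell>0$ and $b_i=\ell(i-1)/N$. We take the effective Langevin equation of Ref.~\cite{GMS} and pass to the variables
\begin{equation}\label{vars}
\tau=\frac{\ell^2\,t}{t_f(t_f-t)},\qquad y=\frac{\ell\,\lambda}{t_f-t}-\frac\tau2 .
\end{equation}
It becomes
\begin{equation}\label{sde}
dy_i=\frac1N\sum_{j(\ne i)}k(y_i-y_j)\,d\tau-\frac{d\tau}{2N}+\frac{dW_i}{\sqrt N},\qquad k(d)=\frac12\coth\frac d2 ,
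\end{equation}
with independent Brownian motions $W_i$. Let $r(y;\tau)$ be the limiting density of the $y_i$, and $r_0$ its initial value. At each time $r$ is an affine image of $\rho$, so one is $p$-concave exactly when the other is.

The Green's function $G(z;\tau)=\int k(z-y)\,r(y;\tau)\,dy$, defined for $0<\mathrm{Im}\,z<2\pi$, satisfies
\begin{equation}\label{burgers}
\partial_\tau G+G\,\partial_zG=0 .
\end{equation}
Up to the change of variables, this is the equation obtained in Ref.~\cite{GMS} under a self-averaging assumption. That assumption can be avoided by the standard argument of Ref.~\cite{RS}. Apply It\^o's formula to $G_N=N^{-1}\sum_ik_i$, where $k_i=k(z-y_i)$. The identities $k'=\frac14-k^2$ and $(k_i-k_j)\,k(y_i-y_j)=k_ik_j-\frac14$ give $dG_N=-G_N\partial_zG_N\,d\tau$, up to a drift and a martingale of order $1/N$. Then (K1) and bounded convergence give Eq.~\eqref{burgers}.

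Where $r$ is positive and analytic, the imaginary part of Eq.~\eqref{burgers} on the real axis reads
\begin{equation}\label{cont}
r_\tau+(rV)_y=0,\qquad V(y;\tau)=\mathrm{Re}\,G(y+i0;\tau).
\end{equation}
Derivatives of $V$ are finite part integrals, $V^{(n)}(x)=\fp k^{(n)}(x-y)\,r(y)\,dy$. Here f.p.\ denotes the real part of the boundary value at $x+i0$. It is an ordinary integral whenever the integrand is integrable.

Call $r_0$ \emph{regular} if it is supported on an interval $[a,b]$ and $r_0^2$ extends analytically to a neighbourhood of $[a,b]$, is positive inside, and has simple zeros at $a$ and $b$. In Appendix~\ref{app:char} we establish the following.

\begin{itemize}
\item[(R1)] Suppose that $r_0$ is regular, or that it is continuous and positive on $[a,b]$ and zero outside. For $\tau>0$ the support is an interval with continuously moving edges, and $r>0$ inside it. The function $R=r^2$ extends analytically in $(y,\tau)$ across the edges, where $R_y\ne0$.
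\item[(R2)] If $r_0$ is regular, the same holds up to and including $\tau=0$.
\item[(R3)] If $r_0$ is positive and analytic near a point $x$, then $G$ and $r$ extend analytically to a neighbourhood of $(x,0)$.
\end{itemize}

\subsection{Evolution of the curvature where it vanishes}\label{sec:curv}

Let $F=r^p$ and $\alpha=1/p$. Equation \eqref{cont} gives $F_\tau=-VF_y-pFV_y$. At a point $x$ where $F_{yy}=F_{yyy}=0$, we get
\begin{equation}\label{curv}
F_{yy\tau}=-p\,\big[F\,V'''+(\alpha+2)F_y\,V''\big].
\end{equation}
The heart of (B) is the following inequality.

\medskip
\noindent{\it Let $1<\alpha\le\alpha_*$. Suppose that $r$ is $p$-concave, is positive and analytic near $x$, and that $F_{yy}(x)=0$. Then $F_{yyy}(x)=0$ and the right hand side of Eq.~\eqref{curv} is negative.}
\medskip

The first assertion holds because $x$ is a maximum of $F_{yy}$. For the second we use
\begin{equation}\label{kder}
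k''(d)=\frac{\sinh d}{8\sinh^4(d/2)},\qquad k'''(d)=-\frac{\cosh d+2}{8\sinh^4(d/2)} .
\end{equation}

\paragraph{Zero slope.} If $F_y(x)=0$, then $r\le r(x)$ everywhere and $r(y)-r(x)=O((y-x)^4)$. Since the finite part integral of $k'''$ over $\mathbb R$ vanishes,
\[
-V'''(x)=\int\big[-k'''(x-y)\big]\,\big[r(y)-r(x)\big]\,dy<0 ,
\]
as required.

\paragraph{Non-zero slope.} After a reflection and a translation, we may assume that $F_y(x)>0$ and that the tangent to $F$ at $x$ passes through the origin. Then $x>0$ and $r$ is supported in $y\ge0$. For some $c>0$ we have $r(y)\le c\,y^\alpha$, with a difference of order $(y-x)^4$ near $x$. Equation \eqref{curv} becomes
\begin{equation}\label{w}
F_{yy\tau}=p\,F_y\ \fp w(y)\,r(y)\,dy,\qquad
w(y)=-x\,k'''(d)-(\alpha+2)\,k''(d)=\frac{x(\cosh d+2)-(\alpha+2)\sinh d}{8\sinh^4(d/2)},
\end{equation}
where $d=x-y$.

The function $\sinh d/(\cosh d+2)$ is increasing, and is smaller than $d/3$ for $d>0$. Hence on $y>0$ the kernel $w$ is negative exactly on an interval $(0,y_0)$, possibly empty, with $0\le y_0<\eta x$ and $\eta$ as in Eq.~\eqref{pstar}. It is positive for $y>y_0$. Using $r\ge0$ on the first interval and $r\le cy^\alpha$ on the second, we find
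\begin{equation}\label{extremal}
\fp w\,r\,dy\ \le\ c\ \mathrm{f.p.}\!\int_{y_0}^\infty w(y)\,y^\alpha\,dy .
\end{equation}

Now write $k(d)=1/d+D(d)$, and accordingly $w=w_0+w_1$, where
\begin{equation}\label{w0}
w_0(y)=\frac{2(\alpha+2)(y-\eta x)}{(x-y)^4},\qquad w_1(y)=-x\,D'''(x-y)-(\alpha+2)\,D''(x-y).
\end{equation}
Both are integrable against $y^\alpha$ at infinity, since $\alpha<2$.

The contribution of $w_1$ is negative. Indeed, with $d_0=x-y_0$, integration by parts gives
\begin{align}
-\int_{y_0}^\infty w_1\,y^\alpha dy={}&y_0^{\alpha-1}\Big\{x\,y_0\,D''(d_0)+\big[\alpha x+(\alpha+2)y_0\big]D'(d_0)\Big\}\nonumber\\
&+\alpha\int_{y_0}^\infty\big[(\alpha-1)\,x\,y^{\alpha-2}+(\alpha+2)\,y^{\alpha-1}\big]\,D'(x-y)\,dy .\label{ibp}
\end{align}
Here $d^2D'(d)=1-(d/2)^2/\sinh^2(d/2)$ is positive for $d\ne0$ and increasing for $d>0$. So the integral on the right is positive, and $D''(d_0)\ge-2D'(d_0)/d_0$. Since $y_0\le x/4$, we have $2y_0\le d_0$, and therefore $x\,y_0D''(d_0)\ge-xD'(d_0)$. As $\alpha>1$, the expression in braces is positive too.

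Finally, $w_0<0$ on $(y_0,\eta x)$, so removing this interval can only increase its contribution. Rescaling $y\to xy$, we obtain
\begin{equation}\label{final}
\fp w\,r\,dy\ <\ c\,x^{\alpha-2}E(\alpha),\qquad
E(\alpha)=\mathrm{f.p.}\!\int_\eta^\infty\frac{2(\alpha+2)(y-\eta)\,y^\alpha}{(1-y)^4}\,dy .
\end{equation}
In Appendix~\ref{app:root} we show that, for $1<\alpha<2$,
\begin{equation}\label{E}
E(\alpha)=2\alpha^2(\alpha-1)\,\big[K(\alpha)-\pi\cot(\pi\alpha)\big],
\end{equation}
and that $E$ is negative on $(1,\alpha_*)$, zero at $\alpha_*$ and positive on $(\alpha_*,2)$. This proves the inequality.

\subsection{Preservation for $p_*\le p\le2$}

The range $1\le p\le2$ is contained in (A), so let $p_*\le p<1$. Suppose first that $r_0$ is regular and that $(r_0^p)''<0$ inside its support. With $R=r^2$ we have
\begin{equation}\label{Q}
F_{yy}=\frac p2\,R^{\,p/2-2}\,Q,\qquad Q=R\,R_{yy}-\Big(1-\frac p2\Big)R_y^2 .
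\end{equation}
By (R1) and (R2), $Q$ is continuous on the closed region swept by the support. It is negative on the edges and at $\tau=0$.

If $Q$ ever vanishes, there is a first time $\tau>0$ at which it does, and this happens at an interior point $x$. At that time $r$ is $p$-concave, $F_{yy}(x)=0$ and $F_{yy\tau}(x)\ge0$. This contradicts Subsection B. Hence $r$ is $p$-concave at all times.

Next let $r_0$ be any $p$-concave density on $[a,b]$. Approximate $r_0^p$ uniformly on $[a,b]$ by positive concave polynomials $f$, for instance its Bernstein polynomials plus a small constant. For $\epsilon>0$ define
\begin{equation}\label{approx}
\tilde r_0=C\Big[f^{-2/p}+\frac{\epsilon}{(y-a)(b-y)}\Big]^{-1/2},
\end{equation}
where $C$ normalises the mass. This density is regular. Up to a constant, $\tilde r_0^{\,p}$ equals $(f^{-2/p}+v^{-2/p})^{-p/2}$ with $v=[(y-a)(b-y)/\epsilon]^{p/2}$. That expression is concave in the pair $(f,v)$ and has positive partial derivatives. Since $f''\le0$ and $v''<0$, we get $(\tilde r_0^{\,p})''<0$.

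The previous argument thus applies to $\tilde r_0$. We may choose a sequence of such densities converging weakly to $r_0$. They all have support $[a,b]$, so their quantile functions converge uniformly. By (K3) and the closure property, $r$ is $p$-concave at all times. The cases where $\mu_0$ is a point mass or $\ell=0$ follow in the same way from narrow flat densities.

\subsection{Loss of concavity for $p<p_*$ and $p>2$}\label{sec:lossflat}

Let $0<p<p_*$, so that $\alpha>\alpha_*$. Take $r_0=c\,y^\alpha$ on $[\eta x,\Lambda x]$ and zero elsewhere, with $\Lambda>1$ and $x>0$. This density is $p$-concave and $F$ is linear on its support. By (R3), Eq.~\eqref{w} applies at $(x,0)$. For fixed $\Lambda$ and small $x$ we have $w_1=O(x)$ on the support, so
\begin{equation}\label{counter}
F_{yy\tau}(x;0)=p\,F_y\,c\,x^{\alpha-2}\Big[\,\mathrm{f.p.}\!\int_\eta^\Lambda\frac{2(\alpha+2)(y-\eta)\,y^\alpha}{(1-y)^4}\,dy+O(x^4)\Big].
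\end{equation}
As $\Lambda\to\infty$, the integral tends to $E(\alpha)>0$ if $\alpha<2$, and to $+\infty$ if $\alpha\ge2$. Choose $\Lambda$ large and then $x$ small. Then $F_{yy}(x;\tau)>0$ for all small $\tau>0$, so $p$-concavity is lost at once.

For $p=0$ put $F=\ln r$, so that $F_\tau=-VF_y-V_y$. Take $r_0=c\,e^{y/x}$ on $[-x,\Lambda x]$. The same computation gives
\[
F_{yy\tau}(0;0)=-V'''(0)-\frac{V''(0)}{x}=\frac{c}{x^3}\Big[\,\mathrm{f.p.}\!\int_{-1}^\Lambda\frac{(6+2y)\,e^y}{y^4}\,dy+O(x^4)\Big],
\]
which is again positive for large $\Lambda$ and small $x$.

For $p>2$ take $r_0$ flat. By (R1), $r^p$ vanishes at each edge like the distance to the power $p/2>1$. A positive concave function cannot do this.

These examples also work for $\ell=0$. With the final point at the origin, one uses $y=\lambda t_f/(t_f-t)$ and $\tau=t\,t_f/(t_f-t)$, in which the walkers perform Dyson's Brownian motion. Then $k(d)=1/d$ and $w_1=0$, and (R1) and (R3) hold as noted in Appendix~\ref{app:char}. This completes the proofs of (A) and (B).

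\section{Relation to other models}\label{sec:rel}

\noindent{\it The flat-to-flat bridge.} Both endpoints are $2$-concave, so (A) shows that $\partial_\lambda^2\rho^2<0$ inside the support at every $0<t<t_f$. By Section~\ref{sec:lossflat}, no higher power of $\rho$ is concave. In Ref.~\cite{GMS} this bridge is identified with a Muttalib--Borodin ensemble with log-normal weight and parameter $(t_f-t)/t$, which at $t=t_f/2$ is the Chern--Simons matrix model. The statement therefore applies to the limiting density of these ensembles, in the logarithmic variable, for every value of the parameter.

\medskip
\noindent{\it Spacings.} For $p=2$ we have $\psi=g^{-3}$, and Eq.~\eqref{geq} reads $g_{tt}=\frac{\pi^2}{3}\kappa<0$. So for any two $2$-concave densities $\rho_0,\rho_f$, the macroscopic spacing at each label is a strictly concave function of time. In particular,
\begin{equation}\label{spacing}
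\frac1{\rho(X(t,m);t)}>\frac{1-t/t_f}{\rho_0(X_0(m))}+\frac{t/t_f}{\rho_f(X_f(m))},\qquad 0<t<t_f,\quad 0<m<1 .
\end{equation}

\medskip
\noindent{\it Free convolution.} For $\ell=0$, the density $r(\cdot\,;\tau)$ is the free convolution of $\mu_0$ with the semicircle of variance $\tau$. By (B), the free heat flow preserves $p$-concavity, $p\ge0$, exactly for $p_*\le p\le2$. This range is disjoint from the classical one, $p=0$. It also gives a class of initial laws, with no symmetry, that remain unimodal at all times, complementing Ref.~\cite{HU}. The closest local analogue is the theorem of B\'enilan and V\'azquez that the one-dimensional porous medium equation preserves concavity of the pressure \cite{BV}.

\section{Summary and outlook}\label{sec:sum}

We have determined which power concavities pass from the endpoints of a large family of vicious bridges to its density at intermediate times. For arbitrary endpoints the exponents are $1\le p\le2$. The proof uses only the Lagrangian form of Matytsin's equation, so it does not need an explicit solution. For a flat final density the Burgers' equation gives the larger range $p_*\le p\le2$. The threshold is set by a truncated power law, and it is the truncation that moves $p_*$ slightly above $2/3$.

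Several questions remain open. Our results concern $N=\infty$, and it would be interesting to find a version for the mean spacings at finite $N$. For a fixed non-flat $\mu_f$, the set of preserved exponents is not determined by our arguments beyond what (A) gives. We also do not know whether two arbitrary log-concave endpoints always give a unimodal density.

\appendix

\section{Derivation of Eq.~\eqref{conv}}\label{app:conv}

Let $X^\epsilon_0,X^\epsilon_f$ be the end values of $X^\epsilon$. By Eqs.~\eqref{harnack} and \eqref{bc}, their slopes are bounded by $C\min(m,1-m)^{-s}$, which is integrable, and converge pointwise to $\psi_j^{-s}$. Hence
\[
\delta=\epsilon+\max_{j}\,\sup_m|X^\epsilon_j-X_j|\longrightarrow0 .
\]
All four end profiles have slope at least $M^{-s}$.

A path $Y$ joining one pair of end profiles can be turned into a path $\hat Y$ joining the other pair. We run $Y$ on $[\delta,t_f-\delta]$ and interpolate linearly on the two remaining intervals. Then
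\begin{equation}\label{glue}
S[\hat Y]\le\frac{t_f}{t_f-2\delta}\,S[Y]+C\delta .
\end{equation}

Next put $P=g^{-3}-\epsilon^{3s}$, where $g$ is the regularised solution. It lies in $H^1(\mathcal R)$ and vanishes at $m=0,1$. Any smooth $\varphi$ on $\overline{\mathcal R}$ that vanishes near $t=0,t_f$ can be written as $\varphi=\bar\varphi(t)+\chi_m$ with $\chi\in H^1_0(\mathcal R)$. The mean of $X^\epsilon$ is affine in time, so the weak form of Eq.~\eqref{geq} gives
\[
\iint X^\epsilon_t\varphi_t=-\iint g_t\chi_t=-\frac{\pi^2}{3}\iint P_m\chi_m=-\frac{\pi^2}{3}\iint P_m\varphi .
\]
Thus $X^\epsilon_{tt}=\frac{\pi^2}{3}P_m$ in $L^2(\mathcal R)$.

Let $Y$ be a path of finite action with the same ends as $X^\epsilon$, whose supports have length at most $W$. Write $dY$ for the Stieltjes measure of $Y(t,\cdot)$, so that $Y_m\,dm\le dY$. By the convexity of $x\mapsto x^{-2}$,
\[
S[Y]-S[X^\epsilon]\ge\|Y_t-X^\epsilon_t\|^2_{L^2(\mathcal R)}+2\iint X^\epsilon_t\,(Y-X^\epsilon)_t-\frac{2\pi^2}{3}\int dt\int g^{-3}\,d(Y-X^\epsilon).
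\]
Integrating by parts in $t$ and then in $m$, the middle term equals $\frac{2\pi^2}{3}\int dt\int P\,d(Y-X^\epsilon)$. Hence
\begin{equation}\label{coercive}
S[Y]-S[X^\epsilon]\ge\|Y_t-X^\epsilon_t\|^2_{L^2(\mathcal R)}-\frac{2\pi^2}{3}\,\epsilon^{3s}\,W t_f .
\end{equation}

Take $Y=\hat X$, built from the minimiser $X$. By (K1), $W$ can be chosen independent of $\epsilon$. The action $S[X]$ is finite, since linear interpolation between $X_0$ and $X_f$ has finite action. Equation \eqref{glue} gives $S[\hat X]\le S[X]+o(1)$, so $S[X^\epsilon]$ is bounded by Eq.~\eqref{coercive}. Applying Eq.~\eqref{glue} to $X^\epsilon$ and using the minimality of $X$ gives $S[X]\le S[X^\epsilon]+o(1)$.

Equation \eqref{coercive} now shows that $\|\hat X_t-X^\epsilon_t\|_{L^2(\mathcal R)}\to0$. The two paths agree at $t=0$, and $\hat X(t,\cdot)\to X(t,\cdot)$ in $L^2(0,1)$ uniformly in $t$. This proves Eq.~\eqref{conv}.

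\section{Characteristics and regularity of the density}\label{app:char}

We follow Biane's analysis of free convolution with the semicircle \cite{Biane}; see Ref.~\cite{Zhong} for the multiplicative case. Let $\Sigma=\{0<\mathrm{Im}\,z<\pi\}$, $G_0=G(\cdot\,;0)$ and $\Phi(\omega)=\omega+\tau G_0(\omega)$. For $\omega=u+iv\in\Sigma$,
\begin{equation}\label{J}
\mathrm{Im}\,\Phi=v\,[1-\tau J(u,v)],\qquad J(u,v)=\frac{\sin v}{2v}\int\frac{r_0(y)\,dy}{\cosh(u-y)-\cos v},
\end{equation}
and $\partial_vJ<0$.

By Eq.~\eqref{burgers}, $G$ is constant along the characteristics $dz/d\tau=G$. We have $\mathrm{Im}\,G<0$ in $\Sigma$ and $\mathrm{Im}\,G=0$ on the line $\mathrm{Im}\,z=\pi$. A characteristic followed backwards from a point of $\Sigma$ therefore stays in $\Sigma$. It follows that $\Phi$ is a bijection from $\Omega=\{\omega\in\Sigma:\tau J<1\}$ onto $\Sigma$, and that
\begin{equation}\label{subord}
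G(\Phi(\omega);\tau)=G_0(\omega).
\end{equation}

\paragraph{Proof of (R1).} For the densities in question, $J(u,0^+)$ is infinite on $[a,b]$. Outside $[a,b]$ it is finite and decreases strictly from $\infty$ to $0$ with the distance to $[a,b]$. The lower boundary of $\Omega$ is thus a continuous curve $v=v(u)$, with $v>0$ exactly on an interval $(u_-,u_+)$ containing $[a,b]$. In particular $\Phi$ is analytic near this curve.

Where $v>0$ we have $\mathrm{Re}\,\Phi'=-\tau v\,\partial_vJ>0$. For real $u$ outside $[u_-,u_+]$ we have $\Phi'=1-\tau J(u,0^+)>0$. So $\Phi$ maps the curve homeomorphically onto $\mathbb R$, and Eq.~\eqref{subord} gives
\begin{equation}\label{density}
r(\Phi(u+iv(u));\tau)=\frac{v(u)}{\pi\tau}.
\end{equation}
The support is the interval $[\Phi(u_-),\Phi(u_+)]$. Inside it, $r$ is positive, and it is analytic in $(y,\tau)$ by the implicit function theorem.

At $u_\pm$ we have $\Phi'=0$. Also $\Phi''=\tau\int k''(u_\pm-y)\,r_0(y)\,dy\ne0$, because $k''(d)$ has the sign of $d$. By Weierstrass preparation, near an edge $\Phi(\omega)-y$ is a non-vanishing factor times $(\omega-C_1)^2+C_2$, where $C_1,C_2$ are real analytic in $(y,\tau)$. Differentiating in $y$ shows that $\partial_yC_2\ne0$ at the edge. Equation \eqref{density} gives $(\pi\tau r)^2=\max(C_2,0)$, which proves (R1).

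\paragraph{Proof of (R2).} Write $r_0^2=R_0=(y-a)(b-y)H^2$, with $H$ analytic and positive near $[a,b]$. The function $A(z)=G_0(z)+\pi H(z)\sqrt{(z-a)(z-b)}$ is bounded near $[a,b]$ and has no jump across it, so it is real analytic there. Thus $G_0$ is bounded on $\Sigma$, and $(G_0-A)^2+\pi^2R_0=0$ near $[a,b]$.

By Eq.~\eqref{subord}, $G=G(z;\tau)$ obeys the same bound as $G_0$. For $z\in\Sigma$ near $[a,b]$ and small $\tau$, it therefore solves
\[
\big[G-A(z-\tau G)\big]^2+\pi^2R_0(z-\tau G)=0 .
\]
At $\tau=0$ this is a monic quadratic equation in $G$. By Rouch\'e's theorem, for small $|\tau|$ it has exactly two roots in a fixed large disc. Their sum and product are real analytic in $(z,\tau)$. We may write the roots as $\tilde A\pm i\pi\sqrt R$, where $\tilde A$ and $R$ are real analytic and $R(z;0)=R_0(z)$. Taking imaginary parts on the real axis gives $r^2=\max(R,0)$ near $[a,b]$. By (R1) the support is a single interval, so there is no other mass. This proves (R2).

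\paragraph{Proof of (R3).} The function $G_0$ continues analytically from above to a disc around $x$, on which $\mathrm{Im}\,G_0<0$. For small $\tau$, the map $\Phi$ has a local inverse $\omega(z,\tau)$ near $x$, analytic in both variables. If $\tau\ge0$ and $\mathrm{Im}\,z>0$, then $\mathrm{Im}\,\omega>0$, so $\omega\in\Omega$. Equation \eqref{subord} then provides the required continuation.

For $\ell=0$ the same arguments apply with $\Sigma$ the upper half plane and $J(u,v)=\int r_0(y)\,[(u-y)^2+v^2]^{-1}dy$, which is the setting of Ref.~\cite{Biane}.

\section{Derivation of Eq.~\eqref{E} and location of $p_*$}\label{app:root}

For $-1<\gamma<3$ and $z\notin[0,\infty)$, Euler's beta integral gives $\int_0^\infty y^\gamma(z-y)^{-4}dy=(-z)^{\gamma-3}\,\Gamma(\gamma+1)\Gamma(3-\gamma)/6$. Its real part at $z=1+i0$ is
\[
\mathrm{f.p.}\!\int_0^\infty\frac{y^\gamma\,dy}{(1-y)^4}=-\frac\pi6\,\gamma(\gamma-1)(\gamma-2)\cot(\pi\gamma).
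\]
We use this with $\gamma=\alpha+1$ and $\gamma=\alpha$. Since $(\alpha+2)\eta=\alpha-1$, the integrand of Eq.~\eqref{final}, integrated over $(0,\infty)$, gives
\[
-\frac\pi3\,\alpha(\alpha-1)\big[(\alpha+2)(\alpha+1)-(\alpha-1)(\alpha-2)\big]\cot(\pi\alpha)=-2\pi\alpha^2(\alpha-1)\cot(\pi\alpha).
\]
The part over $(0,\eta)$, with $y=\eta u$, equals $-2\alpha^2(\alpha-1)K(\alpha)$. Subtracting it gives Eq.~\eqref{E}.

On $[3/2,2)$ we have $\cot(\pi\alpha)\le0<K(\alpha)$, so $E>0$. On $(1,3/2]$ we have $\eta\le1/7$. Write
\[
K=\eta\int_0^1\frac{(\eta u)^\alpha}{\alpha^2}\,\frac{1-u}{(1-\eta u)^4}\,du .
\]
This expression increases with $\eta$, which increases with $\alpha$. At fixed $\eta$, the derivative of $(\eta u)^\alpha/\alpha^2$ with respect to $\alpha$ is at most $\eta u\,(|\ln\eta u|+2)\le1/e+2/7<1$ in absolute value. Hence $K'(\alpha)>-\frac1{14}(7/6)^4>-1$.

The derivative of $-\pi\cot(\pi\alpha)$ is at least $\pi^2$. So $K-\pi\cot(\pi\alpha)$ increases strictly on $(1,3/2]$, from $-\infty$ to a positive value. It has exactly one zero $\alpha_*$, and $\alpha_*<3/2$.

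Finally, $K\le\frac1{49}\cdot\frac16\,(7/6)^4<0.0064$ on this interval, while $\pi\cot(\pi\alpha)\ge\pi^2(3/2-\alpha)$. Hence $3/2-\alpha_*<0.00065$, which gives $2/3<p_*<0.667$.

\begin{thebibliography}{99}
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
\bibitem{IST} K. Ishige, P. Salani and A. Takatsu, \emph{Characterization of $F$-concavity preserved by the Dirichlet heat flow}, arXiv:2207.13449.
\bibitem{deGennes} P.-G. de Gennes, J. Chem. Phys. {\bf 48}, 2257 (1968).
\bibitem{Fisher} M. E. Fisher, J. Stat. Phys. {\bf 34}, 667 (1984).
\bibitem{Matytsin} A. Matytsin, Nucl. Phys. B {\bf 411}, 805 (1994).
\bibitem{GZ} A. Guionnet and O. Zeitouni, J. Funct. Anal. {\bf 188}, 461 (2002); {\bf 216}, 230 (2004).
\bibitem{Guionnet} A. Guionnet, Commun. Math. Phys. {\bf 244}, 527 (2004).
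\bibitem{MM} A. Maillard and J.-C. Mourrat, \emph{Efficient computation of the asymptotics of extensive-rank HCIZ integrals}, arXiv:2609.07771.
\bibitem{BBMP} J. Bun, J.-P. Bouchaud, S. N. Majumdar and M. Potters, Phys. Rev. Lett. {\bf 113}, 070201 (2014).
\bibitem{GMS} J. Grela, S. N. Majumdar and G. Schehr, \emph{Non-intersecting Brownian bridges in the flat-to-flat geometry}, arXiv:2103.02545.
\bibitem{CW} T. Claeys and D. Wang, Commun. Math. Phys. {\bf 328}, 1023 (2014).
\bibitem{BGH} S. Belinschi, A. Guionnet and J. Huang, Probab. Math. Phys. {\bf 3}, 543 (2022).
\bibitem{Huang} J. Huang, \emph{Edge universality for nonintersecting Brownian bridges}, arXiv:2011.01752.
\bibitem{AH1} A. Aggarwal and J. Huang, \emph{Local statistics and concentration for non-intersecting Brownian bridges with smooth boundary data}, arXiv:2308.04318.
\bibitem{AH2} A. Aggarwal and J. Huang, \emph{Strong characterization for the Airy line ensemble}, arXiv:2308.11908.
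\bibitem{HU} T. Hasebe and Y. Ueda, ALEA Lat. Am. J. Probab. Math. Stat. {\bf 15}, 353 (2018).
\bibitem{HUW} T. Hasebe, Y. Ueda and J.-C. Wang, \emph{Log-unimodality for free positive multiplicative Brownian motion}, arXiv:2009.13848.
\bibitem{CMP} P. Cardaliaguet, S. Munoz and A. Porretta, \emph{Free boundary regularity and support propagation in mean field games and optimal transport}, arXiv:2308.00314.
\bibitem{Korevaar} N. J. Korevaar, Indiana Univ. Math. J. {\bf 32}, 603 (1983).
\bibitem{Kennington} A. U. Kennington, Indiana Univ. Math. J. {\bf 34}, 687 (1985).
\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, J. Math. Pures Appl. {\bf 76}, 265 (1997).
\bibitem{Biane} P. Biane, Indiana Univ. Math. J. {\bf 46}, 705 (1997).
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. (Birkh\"auser, 2008).
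\bibitem{CH} I. Corwin and A. Hammond, Invent. Math. {\bf 195}, 441 (2014).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\bibitem{CF} L. A. Caffarelli and A. Friedman, Duke Math. J. {\bf 52}, 431 (1985).
\bibitem{RS} L. C. G. Rogers and Z. Shi, Probab. Theory Relat. Fields {\bf 95}, 555 (1993).
\bibitem{BV} P. B\'enilan and J. L. V\'azquez, Trans. Amer. Math. Soc. {\bf 299}, 81 (1987).
\bibitem{Zhong} P. Zhong, \emph{On the free convolution with a free multiplicative analogue of the normal distribution}, arXiv:1211.3160.
\end{thebibliography}

\end{document}
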